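\documentclass[12pt,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}

\title{Functional Dependence Bounds without $d$-Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thakor, Grant and Chan obtained two outer bounds for multi-source multi-sink network coding, one for correlated sources and a tighter one for independent sources. Each is defined by a deletion procedure on a functional dependence graph. Their proofs pass through a polymatroid relaxation, and the second also relies on the soundness of $d$-separation for semi-graphoids. This paper gives short, direct proofs of both bounds in full generality. For the first, the procedure is itself a decoder. For the second, every set of sessions either contains a session that can be decoded, or splits into two parts that feed different edges of the cut. The bound then follows by induction from the chain rule and Fano's inequality. The induction establishes no conditional independence and holds for arbitrary sources. Independence is needed only to evaluate its conclusion.
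\end{abstract}

\section{Introduction}

Minimum cuts determine the network coding capacity of a single multicast session~\cite{ACLY}, but they do not suffice when several sessions share a network. Sharper bounds that can still be read from the graph include the network sharing bound~\cite{YYZ}, the progressive $d$-separating edge-set (P$d$E) bound~\cite{KS}, and bounds based on informational dominance~\cite{HKL}.

Thakor, Grant and Chan~\cite{TGC09,TGC} placed these in a common framework. One starts from a set of edge and source variables and deletes nodes of a functional dependence graph according to fixed rules. If all the remaining sources disappear, the chosen edges must have enough capacity to carry them. Their main results are two such \emph{functional dependence bounds}. Procedure~B gives the bound for correlated sources~\cite[Theorem~2]{TGC}. Procedure~C adds a connectivity test and gives the bound for independent sources~\cite[Theorem~3]{TGC}, which improves on the P$d$E bound.

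The connectivity test is the difficult part. It is justified in~\cite{KS,TGC} by showing that a source and its estimate are conditionally independent, using $d$-separation~\cite{Pearl} and its extension, \textit{fd}-separation~\cite{Kramer}. We show that this theory can be dispensed with. For each set of sessions we inspect just one step of the procedure, namely the first that deletes one of their estimates. That step reduces the set to smaller ones.

\subsection{Organization and Main Results}

Section~\ref{sec:background} recalls the model and the two procedures. Section~\ref{sec:main} proves the bound for correlated sources (Theorem~\ref{thm:B}) and the bound for independent sources (Theorem~\ref{thm:C}), the latter in a form that also allows correlation. As in~\cite{TGC}, the acyclic network and the multicast demands are arbitrary, and codes may have vanishing rather than zero error probability. Only the basic properties of entropy and Fano's inequality are assumed. Section~\ref{sec:comparison} compares the proofs with earlier ones and identifies the ingredients that were already known.

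\subsection{Notation}

A set used as a subscript denotes a tuple, as in $U_\A=(U_e:e\in\A)$. Complements of sets of sessions are taken in the set $\Ss$ of all sessions. We write $\D\setminus s$ for $\D\setminus\{s\}$. The communication network has \emph{edges}, and its functional dependence graph has \emph{arcs}. Logarithms are binary.

\section{Background}\label{sec:background}

\subsection{Network Coding}

The network is a finite directed acyclic graph with a set $\E$ of noiseless edges. Each session $s$ in the finite set $\Ss$ has a discrete source $Y_s$ of finite entropy, available at a set of nodes $a(s)$ and demanded by a nonempty set of sinks $b(s)$. Take $n$ independent copies of $Y_\Ss$, and write $X_s$ for the resulting block of $n$ symbols of source $s$.

A code of length $n$ assigns a variable $U_e$, with alphabet $\mathcal U_e$, to each edge $e$. This variable is a function of the source blocks available at the tail of $e$ and the variables on edges entering that tail. Likewise, each sink $i\in b(s)$ forms an estimate $\hat X_s^i$ from its own source blocks and incoming edge variables. The tuple $(c_e:e\in\E)$ is \emph{achievable} if some sequence of codes satisfies
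\[
\limsup_{n\to\infty}\frac1n\log|\mathcal U_e|\le c_e,
\qquad
\lim_{n\to\infty}\Pr\{\hat X_s^i\ne X_s\}=0
\]
for all $e$, $s$ and $i\in b(s)$. Along such a sequence, every $\A\subseteq\E$ satisfies
\begin{equation}\label{eq:cap}
H(U_\A)\le n\sum_{e\in\A}c_e+o(n).
\end{equation}

We use Fano's inequality in the following form. If $\W\subseteq\Ss$ and $X_\W$ can be guessed from a variable $V$ with error probability tending to zero, then $H(X_\W\mid V)=o(n)$.\footnote{This includes countably infinite alphabets. Given $\delta>0$, choose a function $q$ with $m<\infty$ values such that $H(Y_\W\mid q(Y_\W))\le\delta$. If the error probability is $\epsilon_n$, the usual inequality for the quantized block gives $H(X_\W\mid V)\le n\delta+1+n\epsilon_n\log m$.}

\subsection{Functional Dependence Graphs}

The \emph{network functional dependence graph} has a node for each $X_s$, $U_e$ and $\hat X_s^i$. Each edge variable and each estimate receives a \emph{forward arc} from every argument of its local function. The forward arcs form an acyclic graph. There is also a \emph{feedback arc} from each $\hat X_s^i$ to $X_s$.

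Throughout, fix $\A\subseteq\E$ and $\W\subseteq\Ss$, and put $\B=\{U_\A,X_{\W^c}\}$.

\begin{definition}[Procedures B and C~\cite{TGC}]\label{def:proc}
Erase all arcs leaving $\B$. Then apply the following rules repeatedly, deleting each node together with its arcs.
\begin{itemize}
\item[(R1)] Delete a node that has no incoming arc.
\item[(R2)] If one estimate of a session has been deleted, delete its other estimates.
\item[(R3)] If surviving nodes $X_s$ and $\hat X_s^i$ lie in different components of their test graph, delete all estimates of $s$.
\end{itemize}
To form the \emph{test graph}, drop the feedback arcs from the current graph. Keep only $X_s$, $\hat X_s^i$, the surviving nodes of $\B$, and the ancestors of all these nodes. Then ignore directions.

Procedure~B uses (R1) and (R2), and Procedure~C uses all three rules. We say that a procedure \emph{succeeds} from $\B$ if some run of it deletes $X_s$ for every $s\in\W$.
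\end{definition}

The bounds in~\cite{TGC} are stated for \emph{maximal irreducible sets} $\B$. From such a set the procedure deletes every node outside $\B$, so it succeeds. We shall need nothing more about these sets.

\begin{remark}
Procedure~C in~\cite{TGC} also deletes nodes with no source among their ancestors. Rule (R1) already does this. Every directed cycle contains a source, so such a node and its ancestors can be deleted in topological order.
\end{remark}

\section{Main Results}\label{sec:main}

\subsection{The Bound for Correlated Sources}

\begin{theorem}[{\cite[Theorem~2]{TGC}}]\label{thm:B}
If Procedure~B succeeds from $\B$, then every achievable tuple satisfies
\[
\sum_{e\in\A}c_e\ge H(Y_\W\mid Y_{\W^c}).
\]
\end{theorem}

\begin{IEEEproof}
An observer of $\B$ can follow the run and assign a value to each other node as it is deleted. For an edge variable or estimate deleted by (R1), all parents already have values, so the observer applies the local function. For a source, or an estimate deleted by (R2), the observer copies a previously deleted estimate of the same session. Whenever all sinks decode correctly, all these values are correct. Hence $X_\W$ can be guessed from $\B$ with vanishing error probability, and
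\[
nH(Y_\W\mid Y_{\W^c})\le H(U_\A)+H(X_\W\mid U_\A,X_{\W^c})=H(U_\A)+o(n).
\]
Now apply~\eqref{eq:cap}.
\end{IEEEproof}

\subsection{The Bound for Independent Sources}

Say that $\D\subseteq\W$ \emph{feeds} an edge variable or estimate $V$ if the original graph has a path of forward arcs from some $X_r$, $r\in\D$, to $V$ with no intermediate node in $U_\A$. We call this a \emph{feeding path}.

\begin{lemma}[Decode or split]\label{lem:split}
If Procedure~C succeeds from $\B$, then every nonempty $\D\subseteq\W$ has at least one of the following properties.
\begin{itemize}
\item[(a)] Some estimate $\hat X_s^i$ with $s\in\D$ is not fed by $\D$.
\item[(b)] There is a partition of $\D$ into nonempty sets $\Pp$ and $\Q$ such that no $U_e$, $e\in\A$, is fed by both.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
A source is deleted only after its estimates. We may therefore stop a successful run just before it first deletes an estimate of a session in $\D$, say of $s$. All sources and estimates of $\D$ are then present. An edge variable cannot be deleted while it has a surviving parent outside $\B$. Thus every feeding path from $\D$ to $U_\A$, or to an estimate of $s$, is still intact.

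The next step cannot be (R2). If it is (R1), the estimate being deleted has no incoming arc, and (a) holds. Otherwise it is (R3), applied to $X_s$ and some $\hat X_s^i$. Let $\Pp$ consist of those $r\in\D$ for which $X_r$ lies in the component of $X_s$ in the test graph, so that $s\in\Pp$. The test graph contains every feeding path from $\D$ to $\hat X_s^i$ or to $U_\A$. Hence $\Pp$ does not feed $\hat X_s^i$, and no member of $U_\A$ is fed by both $\Pp$ and $\D\setminus\Pp$. This gives (a) if $\Pp=\D$, and (b) otherwise.
\end{IEEEproof}

\begin{theorem}\label{thm:C}
If Procedure~C succeeds from $\B$, then every achievable tuple satisfies
\begin{equation}\label{eq:C}
\sum_{e\in\A}c_e\ge\sum_{s\in\W}H(Y_s\mid Y_{\Ss\setminus s}).
\end{equation}
In particular, for independent sources we obtain~\cite[Theorem~3]{TGC}:
\[
\sum_{e\in\A}c_e\ge\sum_{s\in\W}H(Y_s).
\]
\end{theorem}

\begin{IEEEproof}
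Order $\A$ topologically, and let $U_{<e}$ denote the variables of $U_\A$ that precede $U_e$. Substitute the local functions backwards, stopping at sources and at $U_\A$. This shows that an estimate not fed by $\D$ is a function of $(U_\A,X_{\D^c})$, and that a variable $U_e$, $e\in\A$, not fed by $\D$ is a function of $(U_{<e},X_{\D^c})$.

For $\D\subseteq\W$, put
\begin{equation}\label{eq:g}
g(\D)=H(U_\A\mid X_{\D^c})=\sum_{e\in\A}H(U_e\mid U_{<e},X_{\D^c}).
\end{equation}
We prove by induction on $|\D|$ that
\begin{equation}\label{eq:claim}
g(\D)\ge n\sum_{s\in\D}H(Y_s\mid Y_{\Ss\setminus s})-o(n).
\end{equation}
This is clear for $\D=\emptyset$. For nonempty $\D$, apply Lemma~\ref{lem:split}.

In case (a), $\hat X_s^i$ is a function of $(U_\A,X_{\D^c})$, so Fano's inequality gives
\begin{align}
g(\D)-g(\D\setminus s)&=I(U_\A;X_s\mid X_{\D^c})\nonumber\\
&=H(X_s\mid X_{\D^c})-o(n)\ \ge\ nH(Y_s\mid Y_{\Ss\setminus s})-o(n).\label{eq:peel}
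\end{align}

In case (b), compare the sums~\eqref{eq:g} for $\Pp$, $\Q$ and $\D$ term by term. For each $e$, one of the two parts does not feed $U_e$, so its term is zero. The term of the other part is at most that of $\D$, because it conditions on more sources. Therefore
\begin{equation}\label{eq:split}
g(\D)\ge g(\Pp)+g(\Q).
\end{equation}

In both cases~\eqref{eq:claim} follows from the induction hypothesis. Finally, take $\D=\W$ and use $g(\W)\le H(U_\A)$ together with~\eqref{eq:cap}.
\end{IEEEproof}

\begin{example}
Consider a three-layer network with three sessions and two middle edges. Sources $1$ and $3$ are sent to the tail of edge $e$, and sources $2$ and $3$ to the tail of edge $f$. Each session has one sink, which is joined to the heads of both edges. In addition, source $2$ is available at the sink of session $1$, and source $1$ at the sink of session $2$.

Take $\A=\{e,f\}$ and $\W=\{1,2,3\}$. Procedure~B deletes $X_3$ but no other source, while Procedure~C succeeds. The induction removes session $3$ by (a), splits $\{1,2\}$ by (b), and removes each singleton by (a). For independent sources it yields
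\[
c_e+c_f\ge H(Y_1)+H(Y_2)+H(Y_3).
\]
If instead $Y_1=Y_2$ is a fair bit and $Y_3$ is constant, then $c_e=c_f=0$ suffices. Thus the right side of~\eqref{eq:C} cannot in general be replaced by $H(Y_\W\mid Y_{\W^c})$.
\end{example}

\begin{remark}[Polymatroids]
The link with the linear programming bound in~\cite{TGC} is preserved. Let $h$ be a polymatroid on the source and edge variables that satisfies the encoding and decoding constraints exactly. Read each estimate as its source, and read ``$V$ is a function of $Z$'' as $h(V\mid Z)=0$. This relation is transitive, and apart from Fano's inequality we used only the polymatroid axioms. The two proofs then apply without error terms. They bound $\sum_{e\in\A}h(U_e)$ below by $h(X_\W\mid X_{\W^c})$ and by $\sum_{s\in\W}h(X_s\mid X_{\Ss\setminus s})$, respectively.
\end{remark}

\section{Comparison}\label{sec:comparison}

\subsection{The Original Proofs}

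The argument of~\cite{TGC} first replaces a sequence of codes by a polymatroid, by appeal to an adaptation of the outer bound in~\cite[Chapter~15]{Yeung}. It extends the polymatroid to the estimates and propagates local dependencies through the graph~\cite[Lemmas~1--3]{TGC}. Our proof of Theorem~\ref{thm:B} performs the same propagation on the values of the variables, which makes the relaxation and the extension unnecessary.

For independent sources, \cite[Lemmas~4 and~5]{TGC} establish \textit{fd}-separation for polymatroids and apply it at each use of (R3). They rest on the theorem that $d$-separation follows from the semi-graphoid axioms, which is quoted from~\cite{Pearl}. Here that theorem and both lemmas are replaced by Lemma~\ref{lem:split} and the termwise comparison~\eqref{eq:split}. This is the main simplification.

\subsection{Network Sharing Bounds}

The generalized network sharing bound of Kamath, Anantharam, Tse and Wang~\cite{KATW}, which extends~\cite{YYZ}, has a short proof by decoding the sessions in order and applying Fano's inequality to each. Our step~\eqref{eq:peel} is that familiar step. It covers cuts for which alternative (a) is always available, and so does not reach the cut in the example. The present proof shows that one further elementary step gives everything that Procedure~C certifies.

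\subsection{The P$d$E Bound and Informational Dominance}

Kramer and Savari~\cite{KS} prove the P$d$E bound with \textit{fd}-separation. Their setting includes noisy and cyclic networks, which we do not treat. In the present model their bound is implied by Theorem~\ref{thm:C} and can be strictly weaker~\cite[Section~IV]{TGC}. Harvey, Kleinberg and Rasala Lehman~\cite{HKL} use a closely related connectivity test to characterize informational dominance. That notion concerns exact functional dependence, whereas the induction above handles decoding errors directly.

\subsection{Related Entropy Arguments}

Inequality~\eqref{eq:split} is a conditional form of the known inequality
\[
H(F)\ge H(F\mid Z_1)+H(F\mid Z_2)
\]
for the transcript $F$ of an interactive exchange between parties holding $Z_1$ and $Z_2$. See Csisz\'ar and Narayan~\cite{CN}, and the discussion by Tyagi and Watanabe~\cite{TW}. The chain rule proof included above is the standard one.

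Set functions such as $g$ are also standard in index coding. Liu, Sadeghi, Arbabjolfaei and Kim~\cite{LSAK} combine them with \textit{fd}-separation, and their notion of a server touching a set of messages is a one-hop analogue of feeding. Dividing transmissions according to the sources on which they depend also appears in multi-sender index coding~\cite{OLH} and in the strong partitions of cuts used for function computation~\cite{GYYL}. Our contribution is Lemma~\ref{lem:split} and the resulting induction, which reduce Procedure~C to these elementary tools.

\section{Conclusion}

We proved both functional dependence bounds directly from the definition of achievability. Procedure~B describes a decoder. Procedure~C certifies that the sessions can be exhausted by decoding one session or splitting a set in two, and each operation corresponds to one elementary entropy inequality. Neither inequality requires independence, so the sets found by Procedure~C also give the bound~\eqref{eq:C} for correlated sources.

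\end{document}
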